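\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sn}{{\rm sn}}
\newcommand{\cn}{{\rm cn}}
\newcommand{\dn}{{\rm dn}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\qed}{\hfill$\Box$}

\begin{document}
\begin{center}
{\LARGE\bf All Meromorphic Domain Wall and Periodic Solutions of Coupled
Asymmetric Double Well Models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.3in}
\noindent{\bf Abstract:}

Two asymmetric double wells with linear-quadratic and biquadratic couplings
describe first order transitions with two order parameters. The known exact
solutions of this model were found by ansatz. We determine all of its static
solutions that are meromorphic in the complex plane. These include every
solution that is rational in elliptic or hyperbolic functions, of any order.
The only assumption is that one explicit polynomial in the three quartic
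couplings is nonzero. There are exactly four families, whose orbits in field
space are a line, a conic, a singular cubic and a smooth cubic. The earlier
lists contain only lines and centered conics. The displaced conics and both
cubic families give further real domain wall arrays. As an example we obtain
an explicit wall that joins two absolute minima along a cubic.

\section{Introduction}

A free energy with a cubic invariant is the simplest Landau description of a
first order transition. When two order parameters such as strain and shuffle
take part, the domain walls obey two coupled nonlinear equations. Khare and
Saxena \cite{ks} gave eleven types of elliptic solutions of these equations and
described the set as exhaustive. Each type comes from a trial form, however, so
completeness was not proved. The same method has been used with an external
field \cite{ext}, with Lam\'e polynomials of order two \cite{high}, and for
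complex and superposed solutions of coupled $\phi^4$ models \cite{pt,sup}.
Kinks of quartic two-field models have also been constructed from trial orbits
\cite{raj} and from superpotentials; see \cite{bps} for a recent study with two
reflection symmetries.

Here we make no ansatz and find all meromorphic solutions. The list of
\cite{ks} turns out to be incomplete, and we complete it. To our knowledge the
classification, the displaced conic lattices and the two cubic families are new.

Classifications of this kind follow Eremenko \cite{ere}, whose method applies
when only finitely many Laurent series are possible at a pole. Such a
classification is known for the complex Ginzburg--Landau equations \cite{cgl},
and the elliptic solutions of the H\'enon--Heiles system are known up to order
six \cite{dk}. In the present model finiteness fails at resonant couplings,
which we allow. As Halburd and Wang did for a scalar equation \cite{hw}, we use
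only the first few Laurent coefficients to build an auxiliary function. We
obtain it by a dimension count, as in transcendence theory, and it shows that
the orbit is algebraic. Residue sums (compare \cite{hone} and the classical
Reiss relation \cite{gh}) and the genus formula then reduce the degree of the
orbit to at most three.

In Sec.~2 we normalize the model. Section 3 lists the solutions and states the
theorem. In Sec.~4 we show that the orbit is algebraic, and in Sec.~5 that the
list is complete. Section 6 discusses what remains open.

\section{Model}

The potential of \cite{ks} is
\begin{equation}\label{V}
V=a_1\phi^2-b_1\phi^3+c_1\phi^4+a_2\psi^2-b_2\psi^3+c_2\psi^4
+d\phi\psi^2+e\phi^2\psi^2 ,
\end{equation}
and the static equations are $\phi''=V_\phi$, $\psi''=V_\psi$, where
$'=d/dx$. The parameters may be real or complex. We assume throughout that
\begin{equation}\label{H}
c_1\,e\,(e^2-4c_1c_2)\,\big[e^2-4e(c_1+c_2)+12c_1c_2\big]\ne0 .
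\end{equation}
There is no condition on $a_{1,2},b_{1,2},d$, and $c_2=0$ is allowed.

Put $\phi=F+\alpha u$ and $\psi=\beta v$, with $F=-d/(2e)$ and
$\alpha\beta\ne0$. Then
\begin{equation}\label{uv}
u''=au^3+puv^2+gu^2+Au+h,\qquad v''=bv^3+qu^2v+kv^2+Bv,
\end{equation}
where
\begin{gather*}
a=4c_1\alpha^2,\quad b=4c_2\beta^2,\quad p=2e\beta^2,\quad q=2e\alpha^2,\\
g=3\alpha(4c_1F-b_1),\quad k=-3\beta b_2,\quad A=2a_1-6b_1F+12c_1F^2,\\
B=2a_2-d^2/(2e),\quad h=(2a_1F-3b_1F^2+4c_1F^3)/\alpha .
\end{gather*}
A field conjugate to $\phi$ changes only $h$, so the model of \cite{ext} is
included. There is a first integral
\begin{equation}\label{E}
E=\tfrac12(qu'^2+pv'^2)-2eV .
\end{equation}

Unless $e=2c_1$ or $e=2c_2$, we choose
\begin{equation}\label{norm}
\alpha^2=\frac{2c_2-e}{4c_1c_2-e^2},\quad
\beta^2=\frac{2c_1-e}{4c_1c_2-e^2},\quad\mbox{so that}\quad a+p=b+q=2 .
\end{equation}
By (\ref{H}), both of the numbers
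\[
\Delta=a-q=b-p=\tfrac12(ab-pq),\qquad \lambda=6-2p-2q=2+2\Delta
\]
are then nonzero. We set
\begin{gather*}
u_0=-g/\lambda,\quad v_0=-k/\lambda,\quad X=u-u_0,\quad Y=v-v_0,\\
G=X^2-Y^2,\quad L=2(qu_0X+pv_0Y).
\end{gather*}
Equations (\ref{uv}) become
\begin{equation}\label{XY}
\begin{aligned}
X''&=2X^3+LX-puG+\tilde AX+2pu_0v_0Y+\tilde h,\\
Y''&=2Y^3+LY+qvG+\tilde BY+2qu_0v_0X+\tilde l,
\end{aligned}
\end{equation}
with
\begin{align*}
\tilde A&=A+(3a-2\lambda)u_0^2+pv_0^2,&
\tilde h&=h+u_0[\tilde A+2(1-q)u_0^2],\\
\tilde B&=B+(3b-2\lambda)v_0^2+qu_0^2,&
\tilde l&=v_0[\tilde B+2(1-p)v_0^2].
\end{align*}

\section{Solutions}

In each family below, $w(x)$ is any nonconstant solution of an equation
$w'^2=R(w)$, where $R$ is a polynomial of degree at most four. Thus $w$ is
elliptic, rational in one exponential, or rational, and $w''=\frac12dR/dw$.

\head{Solution I (line)}

With $C$ an arbitrary constant, there are three cases.

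(a) $u=w$, $v=0$ and $w'^2=\frac a2w^4+\frac{2g}3w^3+Aw^2+2hw+C$.

(b) $u=0$, $v=w$ and $w'^2=\frac b2w^4+\frac{2k}3w^3+Bw^2+C$, provided $h=0$.

(c) $X=w$, $Y=\delta w$ with $\delta=\pm1$, and
\[
w'^2=w^4+\tfrac43(qu_0+\delta pv_0)w^3+(\tilde A+2\delta pu_0v_0)w^2
+2\tilde hw+C,
\]
provided $\tilde B-\tilde A=2\delta(p-q)u_0v_0$ and $\tilde h=\delta\tilde l$.
These two constraints say that Eqs.~(\ref{XY}) agree on the line. Under
(\ref{H}), Solutions I--III and VIII--XI of \cite{ks} are of this type.

\head{Solution II (conic)}

For constants $\rho\ne0$ and $\nu$, let
\begin{equation}\label{II}
X=\frac12\Big(w+\frac\rho w\Big),\quad Y=\frac12\Big(w-\frac\rho w\Big),\quad
w'^2=w^2\big(X^2+\tfrac23L+\nu\big).
\end{equation}
Then $G=\rho$, and differentiation gives
\begin{align*}
X''&=2X^3+LX+(\nu-\rho)X-\tfrac23q\rho u_0,\\
Y''&=2Y^3+LY+(\nu+2\rho)Y+\tfrac23p\rho v_0 .
\end{align*}
Hence (\ref{II}) solves (\ref{XY}) if and only if
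\begin{equation}\label{IIc}
\begin{gathered}
u_0v_0=0,\quad \tilde A=\nu+(p-1)\rho,\quad \tilde B=\nu+(2-q)\rho,\\
\tilde h=(p-\tfrac23q)\rho u_0,\quad \tilde l=(\tfrac23p-q)\rho v_0 .
\end{gathered}
\end{equation}
The centered case $u_0=v_0=0$ contains Solutions IV--VII of \cite{ks}. It needs
the three constraints $g=h=k=0$, whereas the family with $v_0=0$ needs only
two. The family with $u_0=0$, $v_0\ne0$ has curved orbits with $b_2\ne0$.

For real parameters with $\alpha^2>0>\beta^2$, $v_0=0$ and $\rho>0$, put
$w=\sqrt\rho\,\exp(i\vartheta)$. The real fields $\phi,\psi$ then run around an
ellipse, and
\[
\vartheta'^2=-\rho\cos^2\vartheta-\tfrac43qu_0\sqrt\rho\cos\vartheta-\nu .
\]
For large $-\nu$ this is a double sine-Gordon kink lattice.

\head{Solution III (singular cubic)}

For constants $c,\gamma,\mu,\nu,s$ with $c\gamma\ne0$, let
\begin{equation}\label{III}
\begin{gathered}
u=\frac{c}{w^2-1},\qquad Y=w(u+\gamma),\\
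4w'^2=c^2+c(\mu+sw)(w^2-1)+\nu(w^2-1)^2 .
\end{gathered}
\end{equation}
The orbit is $uY^2=(u+c)(u+\gamma)^2$. Differentiation gives
\begin{align*}
u''={}&2u^3+\tfrac32(c+\mu)u^2+(c\mu+\nu)u+\tfrac12c\nu+\tfrac34swu(2u+c),\\
Y''={}&w\Big[2u^3+\frac{3\mu+c}2u^2+\Big(\nu+\frac{c\mu}4\Big)u
+\frac{\gamma c\mu}4+\frac{\gamma c\nu}{2u}\Big]\\
&+\frac s8\Big[12u^2+12cu+c^2+2\gamma c+\frac{3\gamma c^2}u\Big].
\end{align*}
The right side of the second equation in (\ref{uv}) is
\[
Y[bY^2+qu^2+B+(3b-2\lambda)v_0^2]+v_0[(2p-q)Y^2+qu^2+B+(b-\lambda)v_0^2].
\]
We separate the terms even and odd in $w$ and compare powers of $u$. This shows
that (\ref{III}) is a solution if and only if
\begin{equation}\label{IIIc}
\begin{gathered}
\nu=2b\gamma^2,\quad 3\mu=4\gamma-c+2b(c+2\gamma),\quad s=\tfrac43pv_0,\\
g=\tfrac12\lambda(c+2\gamma),\quad h=\Delta c\gamma^2,\quad
A=c\mu+\nu-p\gamma(\gamma+2c)-pv_0^2,\\
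B=\tfrac14c\mu-b\gamma(\gamma+3c)-(3b-2\lambda)v_0^2,
\end{gathered}
\end{equation}
and in addition either $v_0=0$ or
\begin{equation}\label{IIId}
p=q,\qquad c=2\gamma,\qquad 6(p-1)v_0^2=(28p-33)\gamma^2 .
\end{equation}

For $v_0=0$, i.e.\ $b_2=0$, the constants $p,q,c,\gamma$ are free. If
\[
4w_0^2D^2=c^2-c\mu+\nu,\quad 4(1+m)D^2=2\nu-c\mu,\quad 4mD^2=\nu w_0^2,
\]
then $w=w_0\,\sn(Dx,m)$, and we obtain the lattice
\begin{equation}
u=-\frac{c}{1-w_0^2\,\sn^2(Dx,m)},\qquad v=w_0\,\sn(Dx,m)\,(u+\gamma).
\end{equation}

\head{m=1}

As an example take $p=10$, $q=-5/2$, $\gamma=i$, $c=-5i$, $\alpha=-i$ and
$\beta=2$. With $\varphi=\phi-F$, the potential is, up to a constant,
\[
V=\tfrac1{288}(9\psi^2+20\varphi^2-564)^2
+\tfrac1{18}(\varphi-3)^2(11\varphi^2-15\varphi+60).
\]
It has the form (\ref{V}) with $a_1,b_1,c_1,c_2>0$ when $\phi$ is measured from
the left minimum of $V$ on the axis $\psi=0$. The solution is
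\begin{equation}
\varphi=\frac{15}{3+2\tanh^2Dx},\qquad
\psi=\sqrt{\tfrac83}\,(1+\varphi)\tanh Dx,\qquad D^2=\tfrac32 .
\end{equation}
This wall joins the two absolute minima $\varphi=3$, $\psi=\pm\sqrt{128/3}$.
A small change of $c$ in the appropriate direction splits the double zeros of
$R$ and turns the wall into a real periodic array.

\head{Case of $b_2=c_2=0$}

Here $b=\nu=s=0$, and for $\mu\ne0,c$ we have $w=w_0\cos Dx$ with
$D^2=-c\mu/4$ and $w_0^2=1-c/\mu$. Let $c_1>0>e$, so that $\alpha,\beta$ are
imaginary, and take $c,\gamma$ imaginary with $0<c/\mu<1$. Then $\phi,\psi$
form a real, bounded and purely trigonometric lattice.

\head{Solution IV (smooth cubic)}

For constants $r_1\ne0$, $r_2$ and $r_3$, let
\begin{equation}\label{IV}
u=w,\qquad v=\pm\frac{w'}{w},\qquad w'^2=w^4+r_3w^3+r_2w^2+r_1w .
\end{equation}
Then $v^2=u^2+r_3u+r_2+r_1/u$ and $2v''=v(v^2+3u^2-r_2)$. Hence (\ref{IV}) is a
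solution if and only if
\begin{equation}\label{IVc}
q=\tfrac32,\quad k=0,\quad g=\tfrac12\lambda r_3,\quad h=\Delta r_1,\quad
A=(1-p)r_2,\quad B=-\tfrac12r_2 .
\end{equation}
These amount to the three constraints $b_2=0$, $e^2-8ec_2+12c_1c_2=0$ and
$A=2(p-1)B$. For $e,c_2>0$ both $\alpha$ and $\beta$ are real. If $R$ has zeros
$0<w_1<w_2<w_3$, the oscillation of $w$ between $w_1$ and $w_2$ is then a real
pulse lattice. It becomes a single pulse when $w_2=w_3$.

\head{Theorem.} {\it Assume (\ref{H}). If $e=2c_1$ or $e=2c_2$, the nonconstant
solutions of (\ref{uv}) that are meromorphic in $\mathbb C$ are exactly
Solutions I(a) and I(b). Otherwise they are exactly Solutions I--IV, with the
constraints stated above.}

\medskip
For instance, if $b_2(eb_1+2c_1d)(c_1-c_2)\ne0$, every meromorphic solution
has a straight orbit.

\section{Poles and Algebraic Orbits}

Solutions with $uv\equiv0$ are I(a) and I(b). From now on $(u,v)$ is a
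nonconstant meromorphic solution with $uv\not\equiv0$. Since $pq\ne0$, neither
field is constant.

\head{Lemma 1.} {\it Let $\Lambda=1+|u''/u|+|v''/v|$, where $u'',v''$ stand for
the right sides of (\ref{uv}). There is a constant $C$ such that
$|u|^2\le C\Lambda$ and $|uv^2|\le C\Lambda^{3/2}$ whenever $uv\ne0$.}

{\it Proof.} The first bound is trivial for $|u|\le1$. For $|u|\ge1\ge|v|$ it
follows from the first equation, because $a\ne0$. For $|u|,|v|\ge1$, divide the
equations by $u$ and $v$ and solve for $u^2,v^2$, using $ab\ne pq$. This gives
$|u|^2+|v|^2=O(\Lambda+|u|+|v|)$, which implies the bound. The second bound
follows by solving the first equation for $uv^2$. \qed

\medskip
Let $z$ be the displacement from a pole, so that $\Lambda=O(|z|^{-2})$. By
Lemma 1 the poles of $u$ are simple, and $v$ has at most a simple pole at each
of them. There are three types of pole.

\begin{itemize}
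\item At a {\it common pole} both fields are infinite. Their squared residues
are $2(b-p)/(ab-pq)$ and $2(a-q)/(ab-pq)$. So there are no common poles if
$e=2c_1$ or $e=2c_2$. Under (\ref{norm}) the residues are $\pm(1,\delta)$,
and we call $\delta=\pm1$ the sign of the pole.

\item At a {\it $u$-pole} only $u$ is infinite. Its squared residue is $2/a$,
and $v$ vanishes to an order $n$ with $n(n-1)=2q/a\ne0$. Thus $n\ge2$. Under
(\ref{norm}) we have $n\ge3$, since $a\ne q$.

\item At a {\it $v$-pole} only $v$ is infinite, and $uv^2$ is finite by the
first equation. Under (\ref{norm}),
\begin{equation}\label{vp}
uv^2=h/\Delta\quad\mbox{at a $v$-pole.}
\end{equation}
Indeed $u''=buv^2$ at the pole. For $b\ne0$ this holds because
$v^2\sim2/(bz^2)$. For $b=0$ it holds because the pole of $v$ is double and
$u=O(z^4)$.
\end{itemize}

We use the Nevanlinna functions $m,N,T$ and three standard facts \cite{hay}.
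First, $N(r,1/f)\le T(r,f)+O(1)$ for $f\not\equiv0$. Second,
$m(r,f''/f)=O(\log r+\log^+T(r,f))$ outside a set of finite measure. Third,
$f$ is rational if $T(r,f)=O(\log r)$ outside such a set.

\head{Lemma 2.} {\it Let $P$ be a linear combination of monomials $u^iv^j$ with
$j\le2i$. If $f=P(u(x),v(x))$ vanishes at every pole of $u$, then $f\equiv0$.}

{\it Proof.} We have $(u^iv^j)^2=u^{2i-j}(uv^2)^j$. Hence $f$ is entire, and by
Lemma 1 both $u$ and $f$ are bounded by a constant times a power of $\Lambda$.
Suppose $f\not\equiv0$. Then $N(r,u)\le N(r,1/f)\le m(r,f)+O(1)$, so
\[
T(r,u)=O\big(m(r,u''/u)+m(r,v''/v)+1\big).
\]
Since $v^2$ is rational in $u$ and $u''$, we have $T(r,v)=O(T(r,u)+\log r)$
outside a set of finite measure. Therefore $T(r,u)=O(\log r)$ outside such a
set, and $u,v$ are rational. Then $\Lambda$ is bounded at infinity, so $f$ is
constant and the nonconstant function $u$ has a finite pole. There $f=0$, a
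contradiction. \qed

\medskip
If $e=2c_1$ or $e=2c_2$, Lemma 2 applies to $P=uv$ and proves the first part of
the Theorem. We assume (\ref{norm}) from now on.

\head{Lemma 3.} {\it At a common pole of sign $\delta$,
\begin{align}
G&=\rho_\delta-\frac{\tau_\delta}X-\frac{\chi_\delta}{X^2}+O(X^{-3}),
\label{G}\\
\delta Y&=X-\frac{\rho_\delta}{2X}+\frac{\tau_\delta}{2X^2}+O(X^{-3}).
\label{Y}
\end{align}
The constants depend only on $\delta$ and the parameters, and
\begin{equation}\label{rc}
\begin{aligned}
\lambda\rho_\delta&=2(\tilde B-\tilde A)+4\delta(q-p)u_0v_0,\\
\chi_\delta&=\delta u_0v_0\rho_\delta-(u_0+\delta v_0)\tau_\delta .
\end{aligned}
\end{equation}
Unless $\lambda=j(j-1)$ for an integer $j\ge3$, the whole Laurent series is
determined by $\delta$ and $E$, up to $z\to-z$.}

{\it Proof.} After a reflection, $X$ and $\delta Y$ both start with $1/z$.
Their coefficients of $z^j$ are obtained from the earlier ones by solving a
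linear system with matrix
\[
j(j-1)I-\begin{pmatrix}6-2p&2p\\2q&6-2q\end{pmatrix}.
\]
The subtracted matrix has eigenvalues $6$ and $\lambda$. As $\lambda\ne0,2$,
the coefficients with $j\le2$ are determined. In the equation for $X-\delta Y$
obtained from (\ref{XY}), the terms of order $z^{-2}$ give $X-\delta Y=O(z)$.
So $G$ is regular and is determined through order $z$, which fixes
$\rho_\delta$ and $\tau_\delta$. The terms of order $z^{-1}$ give the formula
for $\rho_\delta$, and (\ref{Y}) follows from (\ref{G}).

The form $u''du=\frac12d(u'^2)$ has no residue, so neither has $uv^2du$. The
coefficient of $1/X$ in $uv^2=(X+u_0)(X^2-G+2v_0Y+v_0^2)$ therefore vanishes.
This is the formula for $\chi_\delta$.

In the nonresonant case the matrix is singular only at $j=3$, with kernel
spanned by $(1,1)$. Adding $\epsilon z^3$ to both series changes $E$ by
$-5(p+q)\epsilon$. Since $\lambda\ne6$ means $p+q\ne0$, the value of $E$ fixes
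this coefficient. \qed

\head{Lemma 4.} {\it The solution lies on an algebraic curve.}

{\it Proof.} Let $P$ be a combination of the monomials $u^iv^j$ with
$i+j\le M$, $j\le2i$ and $i<3j$. There are $\frac5{24}M^2+O(M)$ such monomials,
and each vanishes at every $u$-pole.

At a common pole put $t=1/X$. By (\ref{G}), $tY$ is a fixed polynomial in $t$,
depending on $\delta$, plus a remainder $\epsilon=O(t^5)$. Thus $t^MP$ is a
polynomial in $t$ and $\epsilon$. If its coefficients of $t^r\epsilon^s$ vanish
for $r+5s\le M$, then $P$ vanishes at every pole of that sign. The two signs
together impose at most $\frac15M^2+O(M)$ linear conditions. Since
$\frac5{24}>\frac15$, a nonzero $P$ satisfies them for large $M$. Now apply
Lemma 2. \qed

\section{Completeness of the Solutions}

Let $\Gamma$ be the irreducible curve containing the orbit. If $\Gamma$ is a
line, it has the form $Y=\delta(X-X_0)$ with $\delta\ne0$. The cubic terms of
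$Y''=\delta X''$ give $\delta^2=1$, and the quadratic terms give
$\lambda X_0=0$. This is Solution I(c). Assume from now on that $\Gamma$ is not
a line.

\head{Points at infinity}

Let $S$ be the compact Riemann surface of $\Gamma$. The solution lifts to a
holomorphic map $\sigma:\mathbb C\to S$, whose image is dense by Liouville's
theorem. As $\Gamma$ is not a line, $q+p(dv/du)^2\not\equiv0$, so (\ref{E})
makes $u'^2$ a meromorphic function on $S$. The quadratic differential
$\omega=du^2/u'^2$ pulls back to $dx^2$.

Every point at which $\omega$ has order greater than $-2$ is attained by
$\sigma$. To see this, join a nearby attained point to it by a radial segment.
The inverse function $x=\int\sqrt\omega$ continues along the segment and has a
finite limit, which $\sigma$ maps to the given point. Since $dx^2$ has no
zeros, it follows that {\it $\omega$ has no zeros}.

At a point that is not attained, a local coordinate $t$ satisfies
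$t'^2=O(t^2)$. By the chain rule $\Lambda$ is bounded near that point, so $u$
and $uv^2$ are finite there by Lemma 1. If $v$ is infinite there, the
boundedness of $\Lambda$ forces $b=0$ and $u=u''=0$, so (\ref{vp}) holds. We
count such points among the $v$-poles.

Let $N_\pm$ and $N_u$ be the numbers of points of $S$ that are common poles of
sign $\pm$ and $u$-poles. Let $N_v$ be the total pole order of $v$ at the
$v$-poles on $S$, and put $N=N_++N_-$. The degree of $\Gamma$ is
$M=N+N_u+N_v$. Comparing the zeros and poles of $v$ and of $u$ gives
\begin{equation}\label{deg}
3N_u\le N+N_v,\qquad 2N_v\le N+N_u .
\end{equation}
In particular $5N_u\le3N$ and $5N_v\le4N$, so $N>N_v$. The forms $Y\,dX$ and
$XY\,dX$ have no residues at $u$-poles or $v$-poles. By (\ref{Y}) and the
residue theorem,
\begin{equation}\label{res}
N_+\rho_+=N_-\rho_-,\qquad N_+\tau_+=N_-\tau_- .
\end{equation}
Changing the sign of $\beta$ if necessary, we take $N_+\ge N_-$. We write
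$\rho,\tau$ for $\rho_+,\tau_+$.

\head{Lemma 5.} {\it There are no $u$-poles.}

{\it Proof.} Suppose $N_u\ge1$. Then $N\ge2$ and $M\ge4$ by (\ref{deg}).

\head{(i) $N_+=N_-$}

By (\ref{res}), $\rho_-=\rho$ and $\tau_-=\tau$. By (\ref{G}) and (\ref{rc}),
the function
\[
H=v\,[u(G-\rho)+\tau]-v_0(\tau-u_0\rho)
\]
vanishes at all $N$ common poles. It is finite at the $u$-poles and so has at
most $N_v<N$ poles. Hence $H\equiv0$. The bracket grows like $u^3$ at a
$u$-pole. Therefore $v_0(\tau-u_0\rho)\ne0$ and $v$ has a triple zero there,
which means $q=3a$.

Now $\rho_+=\rho_-$ and (\ref{rc}) give $(q-p)u_0=0$. If $p=q=3a$, then
$p=q=3/2$ and $\lambda=0$, which is excluded. So $u_0=g=0$ and $\tau\ne0$. As
$M\ge4$, the curve $\Gamma$ is the whole quartic $H=0$. This quartic has a
$v$-pole, at which $uv^2=\tau$. By (\ref{vp}), $h=\Delta\tau=-2a\tau$.

At the $u$-pole, $H=0$ gives
\[
v=v_0\tau\,[u^{-3}+(v_0^2+\rho)u^{-5}-\tau u^{-6}+O(u^{-7})].
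\]
There $u'^2=\frac a2u^4+Au^2+2hu+O(1)$, so that
\[
(u^{-j})''=\tfrac a2j(j-1)u^{2-j}+j^2Au^{-j}+j(2j+1)hu^{-j-1}+O(u^{-j-2}).
\]
The terms in $u^{-4}$ of the equation for $v$ give $21h=12a\tau$. Together
with $h=-2a\tau$ this forces $a\tau=0$, a contradiction.

\head{(ii) $N_+>N_-$}

Here $N_+\ge2$, so by Lemma 3 $\lambda$ is real and at least $6$. Then
$a-q=\Delta>0$ and $q/a\ge3$, which give $a<0$ and $0<p<b$. At a $v$-pole we
have $u=O(z^2)$, and the coefficients of $z^j$ in $u$ and $v$ enter the
recursion with factors $j(j-1)-2p/b$ and $j(j-1)-6$. The first factor is
nonzero for $j\ge2$. The second vanishes only at $j=3$, where $E$ fixes the
coefficient as in Lemma 3. So the series is unique up to reflection, and
$N_v\le1$.

In the projective plane, two branches of $\Gamma$ at common poles of the same
sign have intersection number at least $5$, by (\ref{G}). Two branches at
$u$-poles have intersection number at least $4$, since $v/u=O(u^{-4})$. By the
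genus formula for an irreducible plane curve, the intersection numbers of all
pairs of distinct branches add up to at most $(M-1)(M-2)/2$. Thus
\begin{equation}\label{gen}
5N_+(N_+-1)+5N_-(N_--1)+4N_u(N_u-1)\le(M-1)(M-2).
\end{equation}
Using $N_+^2+N_-^2\ge(N^2+1)/2$ and $M\le N+N_u+1$, we obtain
\[
3N^2-4NN_u+6N_u^2-8N-6N_u+5\le0 .
\]
By (\ref{deg}), $N\ge3N_u-1$. For $N_u\ge2$ the left side increases with $N$ in
this range, so it is at least $21N_u^2-44N_u+16>0$. Hence $N_u=1$ and $N\le3$.
Then (\ref{gen}) leaves only $N_+=2$, $N_-=N_u=N_v=1$.

It remains to exclude this quintic, for which $\rho_-=2\rho$ and
$\tau_-=2\tau$. The function $W=X-Y$ has three simple poles on $S$ and vanishes
at the two common poles of sign $+$. These two zeros cannot both be multiple,
so $\rho\ne0$ by (\ref{Y}), and all three zeros of $W$ are simple. Put
\begin{gather*}
\theta=2\tau/\rho,\quad \xi=\theta-2v_0,\quad \eta=\theta-2u_0,\quad
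\zeta=\xi\eta/\rho,\\
t=1/W,\qquad K=\zeta+\theta t+(G-\rho)t^2 .
\end{gather*}
By (\ref{G})--(\ref{rc}), $K$ vanishes at both poles of sign $+$. At the pole
of sign $-$, the $u$-pole and the $v$-pole its expansions are, respectively,
\begin{align*}
K_1&=\zeta+\theta t+\rho t^2-2\theta\rho t^3+O(t^4),\\
K_2&=\zeta+1+\xi t-\rho t^2+O(t^4),\\
K_3&=\zeta-1+\eta t-\rho t^2+\kappa t^3+O(t^4),
\end{align*}
for some constant $\kappa$. The only possible pole of $K$ is the third zero of
$W$. So on the three sheets over $W=0$, $K$ is $O(W)$, $O(W)$ and $O(W^{-2})$.
It follows that the three elementary symmetric functions of $K_1,K_2,K_3$ are
polynomials in $t$ of degrees at most $2$, $1$ and $0$.

The $t^3$ term of the first gives $\kappa=2\theta\rho$. Let
$J=\zeta(\xi+\eta)+\eta-\xi$. The $t^2$ term of the second and the $t,t^2,t^3$
terms of the third give
\[
\theta(\xi+\eta)=\rho\zeta,\quad \zeta J=\theta(1-\zeta^2),\quad
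\theta J=\rho,\quad \eta-\xi=-\theta(2+\zeta).
\]
Thus $\theta\ne0$, $\xi+\eta=\theta(1-\zeta^2)$ and
$\xi\eta=\theta^2(1-\zeta^2)$. The second relation and the identity
$(\xi+\eta)^2=4\xi\eta+(\eta-\xi)^2$ become
\[
(1-\zeta^2)^2=-\zeta(2+\zeta),\qquad
(1-\zeta^2)^2=4(1-\zeta^2)+(2+\zeta)^2 .
\]
Subtracting gives $\zeta=4$ or $\zeta=-1$. Neither value satisfies the first
equation. \qed

\head{The orbit}

The function $u(G-\rho)+\tau$ vanishes at the $N_+\ge1$ poles of sign $+$ and
is finite at the $v$-poles. By Lemma 5 it has at most $N_-$ poles, and by
(\ref{res}) it has none if $N_-=N_+$. It therefore vanishes identically:
\begin{equation}\label{orbit}
(uY)^2=\Pi(u),\qquad \Pi(u)=u\,[u(u-u_0)^2-\rho u+\tau].
\end{equation}
The monic quartic $\Pi$ is not a square, since otherwise $\tau=\rho=0$ and
$\Gamma$ is a line. So $S$ is a double cover of the $u$-sphere. Its function
field is $\mathbb C(u,y)$, where $y^2$ is the product of the factors $u-u_j$
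over the zeros $u_j$ of $\Pi$ of odd multiplicity.

\head{The motion along the orbit}

Write $u'^2=\Phi(u)+\Omega$, with $\Omega$ odd in $y$. From
$d(u'^2)=2u''du$ and (\ref{orbit}), $\Phi$ is a monic quartic polynomial and
\[
d\Omega=4pv_0\,uY\,du .
\]
Hence $\Omega$ is finite for finite $u$ and is $O(u^3)$ at infinity. Since
$\omega$ has no zeros, $u'^2$ vanishes at least to second order at each branch
point. Therefore $y^2$ divides $\Phi$, and $\Omega$ is $y^3$ times a polynomial
in $u$.

If $y^2$ has degree four, then $\tau\ne0$, $\Phi=\Pi$ and $\Omega=0$. So
$v_0=0$ and $u'=\pm uv$. This is the form (\ref{IV}).

If $y^2$ has degree two, then $\Pi=(u+\gamma)^2y^2$, and we may take
$uY=(u+\gamma)y$. Now $u'^2=y^2[Q(u)+sy]$, where $Q$ is a monic quadratic and
$s=\frac43pv_0$. There are two cases.

\begin{itemize}
\item If $\gamma=0$, then $y=Y$ and $G=\rho\ne0$. By (\ref{XY}),
$Q=X^2+\frac43qu_0X+\nu$ for some $\nu$. The function $w=X+Y$ satisfies
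$w'=wu'/Y$. This is the form (\ref{II}).

\item If $\gamma\ne0$, then $\Pi(0)=0$ gives $y^2=u(u+c)$ with $c\ne0$. Write
$Q=u^2+\mu u+\nu$. The function $w=y/u$ satisfies $w'=-cu'/(2uy)$. This is the
form (\ref{III}).
\end{itemize}

The constraints found in Sec.~3 are necessary and sufficient for each of these
forms to be a solution. This proves the Theorem. \qed

\section{Conclusion}

We have found every meromorphic static solution of the coupled asymmetric
double well model under the single condition (\ref{H}). The result includes
resonant couplings, complex solutions, an external field conjugate to $\phi$,
and the case $b_2=c_2=0$. No rational ansatz in elliptic or hyperbolic
functions, of any order, can give a further solution at these couplings.

The factors involving $e$ in (\ref{H}) cannot simply be dropped. For $e=d=0$
the two fields are independent. On $e^2=4c_1c_2$ there are the solutions with
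double poles found in \cite{high}. The last factor vanishes at $e=6c_1=6c_2$,
where $\phi+\psi$ and $\phi-\psi$ decouple if $a_1=a_2$ and $b_1=b_2=d=0$. We
have not classified the solutions on the excluded surfaces. Solutions with
complex branch points, and the stability of the new walls and lattices, also
remain to be studied.

\end{document}
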